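\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Lie}{\mathrm{Lie}}
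\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brnr}{\Br_{\mathrm{nr}}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\renewcommand{\phi}{\varphi}

\title[Tame pairs and unramified Brauer groups]{Tame pairs and unramified Brauer groups of homogeneous spaces with finite stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lagarde's description of the unramified Brauer group of $\SL_{n,k}/G$, for a finite group scheme $G$ over a field $k$ of characteristic $0$, and of the resulting algorithm. The argument rests on an elementary lemma about group extensions and on Hilbert's Theorem~90. Replacing the latter by an explicit loop, we also obtain the general formula for homogeneous spaces of semi-simple simply connected groups with finite stabilisers, with or without rational points.
\end{abstract}

\maketitle
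\tableofcontents

\section{Introduction}

Given a finite group $G$ and a number field $k$, the Grunwald problem asks which finite families of local Galois extensions are the completions of a single extension of $k$ with group $G$. This is a question about weak approximation on $\SL_{n,k}/G$ \cite{Har07}. It is controlled by the Brauer--Manin obstruction when $G$ is supersolvable \cite{HW20} and, more generally, solvable \cite{Dem26}. To apply these results one needs to know the unramified Brauer group of $\SL_{n,k}/G$.

Over an algebraically closed field, this group was determined by Bogomolov \cite{Bog87}. Over other fields, its algebraic part was studied by Demarche \cite{Dem10}, Lucchini Arteche \cite{LA15} and Harpaz--Wittenberg \cite[\S3]{HW23}. The whole group was treated by Colliot-Th\'el\`ene \cite{CT14} for constant stabilisers, and by Lucchini Arteche \cite{LA19} for all finite stabilisers, under a hypothesis on $k$ that excludes~$\R$. Lagarde \cite{Lag25} removed this hypothesis, expressed the answer in terms of central extensions, and deduced an algorithm. The proof in \cite{Lag25} passes through residue fields of dimension at most $1$ and through auxiliary homogeneous spaces with abelian stabilisers. For these it invokes the vanishing theorem \cite[Proposition~4.1]{LA19}, which relies in turn on \cite[Theorem~8.1]{BDH13} and \cite[Proposition~26]{LA15}.

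A second route is due to Loughran and Santens \cite[\S\S5--6]{LS24}. Using root stacks and the cyclotomic inertia stack, they prove a purity theorem for smooth proper tame Deligne--Mumford stacks. They deduce an effective description of the (partially) unramified Brauer groups of $BG$ by marked central extensions; see also their stack-free exposition \cite[\S6]{LS26}.

\subsection{Main results}
We prove the following two theorems of Lagarde \cite[Theorems~1.2 and~1.4]{Lag25} directly, using neither the case of abelian stabilisers nor stacks.

\begin{thm}[Proposition \ref{prop:normalised} and Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $k$ be a field of characteristic $0$, with cyclotomic character $\chi$, and let $G$ be a finite $k$-subgroup of $\SL_{n,k}$. Every normalised class $\alpha\in\Br^0(\SL_{n,k}/G)$ corresponds to a central extension of $\Gamma_k$-groups
\[1\longrightarrow\Q/\Z(1)\longrightarrow E\longrightarrow G(\kbar)\longrightarrow1.\]
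For $\alpha$ to be unramified, it is necessary and sufficient that:
\begin{enumerate}
\item[(i)] as an extension of abstract groups, $E$ split over every bicyclic subgroup of $G(\kbar)$;
\item[(ii)] whenever $\sigma\in\Gamma_k\setminus\{1\}$ and $\tau,\gamma\in G(\kbar)$ satisfy $\gamma\,{}^\sigma\tau\,\gamma^{-1}=\tau^{\chi(\sigma)}$, there exist a homomorphic lift $\psi:\langle\tau\rangle\to E$ and a lift $e_\gamma\in E$ of $\gamma$ with $e_\gamma\,{}^\sigma\psi(\tau)\,e_\gamma^{-1}=\psi(\tau)^{\chi(\sigma)}$.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{thm:algorithm}]\label{intro:algorithm}
For $k$ and $G$ as above, the group $\Brnr^0(\SL_{n,k}/G)$, together with central extensions representing its elements, can be computed by an algorithm.
\end{thm}

Both come from a single statement, in which no rational point is needed.

\begin{thm}[Theorem \ref{thm:general}]\label{intro:general}
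Let $X$ be a homogeneous space of a semi-simple simply connected group $H$ over a field of characteristic $0$, with finite geometric stabiliser $G$ and fundamental group $\Pi\supset G$. Represent $\alpha\in\Br(X)$ by an extension $\widetilde\Pi$ of $\Pi$ by $\Q/\Z(1)$. Then $\alpha$ is unramified if and only if every relation
\[s\tau s^{-1}=\tau^{\chi(s)}\qquad(s\in\Pi,\ \tau\in G)\]
that holds in $\Pi$ also holds between the lifts of $s$ and $\tau$ to $\widetilde\Pi$.
\end{thm}

This also yields the cohomological formula \cite[Theorem~3.3]{Lag25}, and shows that one of its terms can be omitted (Corollary~\ref{cor:sha}).

The proof has two steps. First, a Brauer class over $L((t))$ is unramified exactly when the inertia group lifts to a \emph{normal} subgroup of the corresponding extension. As inertia is free on one generator, this is the displayed relation (Lemma~\ref{lem:evaluation}). Secondly, every such relation in $\Pi$ comes from an $L((t))$-point of $X$ (Lemma~\ref{lem:realisation}). For $H=\SL_n$, which is all that Theorems~\ref{intro:criterion} and~\ref{intro:algorithm} require, one takes for $L$ the function field of a finite cover of $X$ and applies Hilbert's Theorem~90. For other groups we write down the point, using a cocharacter passing through $\tau$.

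Several ideas are borrowed. The use of inertia and decomposition groups goes back to Bogomolov. The description of $\Br(X)$ through $\Pi$ is taken from \cite{LA19}. The displayed relation and the evaluation of classes over Laurent series fields occur in \cite{HW23} and \cite{Lag25}, with precursors in \cite{Dem10} and \cite{LA15}; see also Wittenberg's criterion \cite[Theorem~10.5.12]{CTS21}. Our invariant $\delta_\alpha$ plays the role of the residues along sectors of \cite{LS24}. The parametrisation of elements of finite order by the alcove is classical, and the passage from the criterion to the algorithm follows the plan of \cite{Lag25}. Our contribution is the shorter proof.

\subsection{Notation and conventions}
All fields have characteristic $0$. We write $\Gamma_F=\Gal(\Fbar/F)$, and for an extension $F/k$ an embedding $\kbar\subset\Fbar$ is understood. The group $\mmu=\Q/\Z(1)$ of roots of unity of $\kbar$ is written multiplicatively, $(\zeta_m)_{m\ge1}$ is a compatible system of primitive roots of unity, and $\chi:\Gamma_k\to\Zhat^*$ is the cyclotomic character. We also denote by $\chi$ its pullback to any group mapping to $\Gamma_k$. Note that $e^a$ makes sense for any element $e$ of finite order in a group and any $a\in\Zhat$. Subgroups of profinite groups are closed; homomorphisms, actions and cochains are continuous. A group is \emph{bicyclic} if it is abelian and generated by two elements.

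For a smooth integral $k$-variety $X$, we put $\overline X=X\times_k\kbar$, and $\Brnr(X)\subset\Br(X)$ is the Brauer group of a smooth compactification. If $X=H/G$ for a $k$-subgroup $G$ of $H$, then $\Br^0(X)$ is the group of \emph{normalised} classes, those vanishing at the neutral coset, and $\Brnr^0(X)=\Brnr(X)\cap\Br^0(X)$.

\section{Preliminaries}

\subsection{The fundamental group and the Brauer group}\label{sec:pi}
Let $X$ be a left homogeneous space of a semi-simple simply connected $k$-group $H$, and let $x\in X(\kbar)$ have finite stabiliser $G\subset H(\kbar)$. Put
\[\Pi=\{(g,\sigma)\in H(\kbar)\rtimes\Gamma_k\ :\ g\,\sigma(x)=x\},\]
an extension of $\Gamma_k$ by $G$. Let $\eta\in H(\kbar(H))$ be the generic point, and let $(g,\sigma)\in\Pi$ act on $\kbar(H)$ by the automorphism that extends $\sigma$ and sends $\eta$ to $\eta g$. This action fixes the generic point $\eta x$ of $X$. It identifies $\Pi$ with the Galois group of the universal cover $\Hbar\to X$, $h\mapsto hx$.

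One has $\kbar[H]^*=\kbar^*$ and $\Pic(\Hbar)=0$ \cite[\S6]{San81}, and $\Br(\Hbar)=0$ \cite{Gil09}. The Hochschild--Serre spectral sequence of the cover therefore gives
\[\Br(X)=\rmH^2(\Pi,\kbar^*)=\rmH^2(\Pi,\mmu),\]
the second equality holding because $\kbar^*/\mmu$ is uniquely divisible.

Let $F/k$ be a field extension. Any $P\in X(F)$ can be written $P=hx$ with $h\in H(\Fbar)$, and we obtain a homomorphism
\[\phi_h:\Gamma_F\longrightarrow\Pi,\qquad\rho\longmapsto\big(h^{-1}\rho(h),\ \rho|_{\kbar}\big).\]
The map $h:\mathrm{Spec}(\Fbar)\to\Hbar$ is a morphism of Galois covers above $P$, compatible with $\phi_h$. By functoriality,
\begin{equation}\label{eq:evaluation}
\alpha(P)=\phi_h^*\alpha\in\rmH^2(\Gamma_F,\mmu)=\Br(F)\qquad\text{for all }\alpha\in\Br(X).
\end{equation}

\subsection{Extensions and inflation}\label{sec:extensions}
Represent $\alpha\in\Br(X)$ by an extension of topological groups
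\[1\longrightarrow\mmu\longrightarrow\widetilde\Pi\longrightarrow\Pi\longrightarrow1,\]
and let $E\subset\widetilde\Pi$ be the inverse image of $G$. It is a central extension of $G$ by $\mmu$, hence a discrete torsion group. As $\mmu$ centralises $E$, conjugation induces an action $(s,e)\mapsto{}^se$ of $\Pi$ on $E$. We have ${}^s\zeta=\zeta^{\chi(s)}$ for $\zeta\in\mmu$.

\begin{lem}\label{lem:inflation}
Let $\phi:D\to\Pi$ be a homomorphism of profinite groups and let $A$ be a normal subgroup of $D$ with $\phi(A)\subset G$. Then $\phi^*\alpha$ is inflated from $\rmH^2(D/A,\mmu)$ if and only if $\phi|_A$ lifts to a homomorphism $\psi:A\to E$ that is equivariant, in the sense that
\[\psi(dad^{-1})={}^{\phi(d)}\psi(a)\qquad(d\in D,\ a\in A).\]
\end{lem}

\begin{proof}
The class $\phi^*\alpha$ is represented by $\widetilde D=\widetilde\Pi\times_\Pi D$. The graphs of the equivariant lifts are exactly the normal subgroups $B\subset\widetilde D$ that map isomorphically onto $A$. If $B$ is such a subgroup, then $\widetilde D/B$ is an extension of $D/A$ by $\mmu$ whose pullback to $D$ is $\widetilde D$. Conversely, if $\widetilde D\simeq Q\times_{D/A}D$ for an extension $Q$ of $D/A$ by $\mmu$, take $B=\{1\}\times A$.
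\end{proof}

\section{A general criterion}

\subsection{Points over Laurent series fields}
We keep the notation of the previous section. Let $L/k$ be a field extension and $F=L((t))$. By Puiseux's theorem, $\Fbar$ is generated over $F$ by $\overline L$ and a compatible system of roots $t^{1/m}$. Thus $\Gamma_F=I\rtimes\Gamma_L$, where $\Gamma_L$ fixes the $t^{1/m}$, and where the inertia group $I\simeq\Zhat$ is generated by the $\overline L$-automorphism $\iota:t^{1/m}\mapsto\zeta_mt^{1/m}$. We have
\begin{equation}\label{eq:tame}
\rho\,\iota\,\rho^{-1}=\iota^{\chi(\rho)}\qquad(\rho\in\Gamma_F).
\end{equation}
The inclusion $\Br(L)\subset\Br(F)$ is inflation from $\Gamma_F/I$. We recall a standard fact.

\begin{prop}\label{prop:arcs}
A class $\alpha\in\Br(X)$ is unramified if and only if $\alpha(P)\in\Br(L)$ for all field extensions $L/k$ and all $P\in X(L((t)))$.
\end{prop}

\begin{proof}
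Let $X^c$ be a smooth compactification. Every $P$ extends to an $L[[t]]$-point of $X^c$, and $\Br(L[[t]])=\Br(L)$ \cite[\S3.4]{CTS21}, so the condition is necessary. Conversely, the completion of $k(X)$ at a point of codimension $1$ of $X^c$ is $k$-isomorphic to some $L((t))$. The condition thus forces the residues of $\alpha$ at all such points to vanish, and then $\alpha\in\Br(X^c)$ by Grothendieck's purity theorem \cite[\S3.7]{CTS21}.
\end{proof}

\subsection{Tame pairs}

\begin{defn}
A pair $(s,\tau)\in\Pi\times G$ is \emph{tame} if $s\tau s^{-1}=\tau^{\chi(s)}$. For such a pair we choose a lift $e\in E$ of $\tau$ and put
\[\delta_\alpha(s,\tau)={}^se\cdot e^{-\chi(s)}\in\mmu.\]
\end{defn}

This does not depend on $e$, since every $\zeta\in\mmu$ is central in $E$ and satisfies ${}^s\zeta=\zeta^{\chi(s)}$.

\begin{thm}\label{thm:general}
A class $\alpha\in\Br(X)$ is unramified if and only if $\delta_\alpha(s,\tau)=1$ for every tame pair $(s,\tau)$.
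\end{thm}

In view of Proposition~\ref{prop:arcs}, the theorem follows at once from the next two lemmas.

\begin{lem}\label{lem:evaluation}
Let $F=L((t))$ and $P=hx\in X(F)$. The pairs $(\phi_h(\rho),\phi_h(\iota))$, for $\rho\in\Gamma_F$, are tame. One has $\alpha(P)\in\Br(L)$ if and only if $\delta_\alpha$ equals $1$ on all of them.
\end{lem}

\begin{proof}
As $\iota$ fixes $\kbar$, the element $\tau=\phi_h(\iota)$ lies in $G$, and the pairs are tame by \eqref{eq:tame}. By \eqref{eq:evaluation} and Lemma~\ref{lem:inflation}, we have $\alpha(P)\in\Br(L)$ if and only if $\phi_h|_I$ has an equivariant lift $\psi:I\to E$. Since $I\simeq\Zhat$ and $E$ is torsion, giving a homomorphic lift $\psi$ amounts to giving a lift $e=\psi(\iota)$ of $\tau$. By \eqref{eq:tame}, equivariance means that $e^{\chi(\rho)}={}^{\phi_h(\rho)}e$ for all $\rho\in\Gamma_F$.
\end{proof}

\begin{lem}\label{lem:realisation}
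Every tame pair is of the form $(\phi_h(\rho),\phi_h(\iota))$ for some field extension $L/k$, some point $hx\in X(L((t)))$ and some $\rho\in\Gamma_{L((t))}$.
\end{lem}

\begin{proof}
Fix $\tau\in G$. The $s\in\Pi$ such that $(s,\tau)$ is tame form a subgroup $\Pi_\tau$. Let $M\supset\kbar(H)$ be a field to which the action of $\Pi_\tau$ on $\kbar(H)$ has been extended, with open stabilisers; for instance $M=\kbar(H)$. Let $L$ be the fixed field, so that $M/L$ is Galois with group $\Pi_\tau$. Embed $M$ into $\overline L$ and put $F=L((t))$. By \eqref{eq:tame} and the definition of $\Pi_\tau$, the map
\[\phi:\Gamma_F=I\rtimes\Gamma_L\longrightarrow\Pi,\qquad\iota^a\rho\longmapsto\tau^a\cdot\rho|_M\qquad(a\in\Zhat,\ \rho\in\Gamma_L)\]
is a homomorphism over $\Gamma_k$. It satisfies $\phi(\iota)=\tau$ and $\phi(\Gamma_L)=\Pi_\tau$, so it is enough to show that $\phi=\phi_h$ for some $hx\in X(F)$.

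Write $\phi(\rho)=(g_\rho,\rho|_{\kbar})$ for $\rho\in\Gamma_F$. Then $(g_\rho)$ is a $1$-cocycle with values in $H(\Fbar)$. Suppose that there is an $h\in H(\Fbar)$ with
\begin{equation}\label{eq:coboundary}
\rho(h)=hg_\rho\qquad(\rho\in\Gamma_F).
\end{equation}
Then $\rho(hx)=hg_\rho\,\rho(x)=hx$, so that $hx\in X(F)$ and $\phi_h=\phi$. If $H=\SL_n$, such an $h$ exists because $\rmH^1(F,\SL_n)=1$ (Hilbert's Theorem~90), and the proof is complete. For other groups, we exhibit $M$ and $h$ in \S\ref{sec:loop}.
\end{proof}

\subsection{Other ambient groups}\label{sec:loop}
This paragraph is not needed for Theorems~\ref{intro:criterion} and~\ref{intro:algorithm}. Let $m$ be the order of $\tau$. Call a cocharacter of $\Hbar$ \emph{small} if its weights on $\Lie(\Hbar)$ lie in $[-m,m]$, and let $\Lambda$ be the set of small cocharacters $\lambda$ with $\lambda(\zeta_m)=\tau$. In characteristic $0$ a cocharacter is determined by its derivative at $1$, so we may view $\Lambda$ as a subset of $\Lie(\Hbar)$.

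\begin{lem}\label{lem:alcove}
The set $\Lambda$ is a non-empty irreducible locally closed subvariety of $\Lie(\Hbar)$.
\end{lem}

\begin{proof}
Choose a maximal torus $T\subset\Hbar$, with cocharacter lattice $Y$ and Weyl group $W$, and a system of positive roots. Let $\mathfrak A\subset Y\otimes\R$ be the closed alcove on which all positive roots take values in $[0,1]$. Taking dominant representatives and dividing by $m$ identifies the conjugacy classes of small cocharacters with $\mathfrak A\cap\frac1mY$. The conjugacy classes of elements of $H(\kbar)$ killed by $m$ are the $W$-orbits in $T[m]$; via $\lambda/m\mapsto\lambda(\zeta_m)$, these are the orbits of $Y\rtimes W$ in $\frac1mY$. As $H$ is simply connected, $Y$ is the coroot lattice. Hence $Y\rtimes W$ is the affine Weyl group, each orbit of which meets $\mathfrak A$ exactly once \cite[V.3.3 and VI.2]{Bou68}.

Thus $\lambda\mapsto\lambda(\zeta_m)$ is a bijection between the two sets of conjugacy classes. It follows that $\Lambda$ is exactly one orbit of the centraliser of $\tau$ in $\Hbar$. We conclude by Steinberg's theorem: in a semi-simple simply connected group, the centraliser of a semi-simple element is connected \cite[Theorem~8.1]{Ste68}.
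\end{proof}

\begin{proof}[End of the proof of Lemma~\ref{lem:realisation}]
Let $(g,\sigma)\in\Pi_\tau$. For $\nu\in\Lambda$, the cocharacter $g\,\sigma(\nu)\,g^{-1}$ is small and sends $\zeta_m^{\chi(\sigma)}$ to $g\,\sigma(\tau)\,g^{-1}=\tau^{\chi(\sigma)}$, so it lies in $\Lambda$. As $\Pi_\tau$ is a group, we get $\sigma(\Lambda)=g^{-1}\Lambda g$.

Let $M$ be the function field of $\Hbar\times\Lambda$ and let $(\eta,\lambda)$ be the generic point. Thus $\lambda$ is a cocharacter of $H_M$ with $\lambda(\zeta_m)=\tau$. Since $(\eta g,g^{-1}\lambda g)$ is a generic point of $\Hbar\times\sigma(\Lambda)$, there is a unique automorphism of $M$ that extends $\sigma$ and satisfies
\[(\eta,\lambda)\longmapsto(\eta g,\ g^{-1}\lambda g).\]
These automorphisms define an action of $\Pi_\tau$ on $M$ extending the one on $\kbar(H)$. Its stabilisers are open, because the elements with $g=1$ form an open subgroup fixing $(\eta,\lambda)$. With this choice of $M$, put
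\[h=\eta\,\lambda(t^{1/m})\in H(\Fbar).\]
Then $\iota(h)=h\,\lambda(\zeta_m)=h\tau$, and $\rho(h)=\eta g_\rho\cdot g_\rho^{-1}\lambda(t^{1/m})g_\rho=hg_\rho$ for $\rho\in\Gamma_L$. As $\iota$ and $\Gamma_L$ generate $\Gamma_F$ topologically, \eqref{eq:coboundary} holds.
\end{proof}

\subsection{The cohomological formula}
Following \cite{LA19} and \cite{Lag25}, let $\Sha^2_{\mathrm{bic},0}\subset\rmH^2(\Pi,\mmu)$ consist of the classes that vanish on all bicyclic subgroups of $G$. For $\mathrm x=\mathrm{ab}$, $\mathrm{bic}$ or $\mathrm{cyc}$, let $\Sha^2_{\mathrm x,\mathrm{pcyc}}$ consist of the classes that vanish on $D$ for every homomorphism $\Zhat\to\Gamma_k$ and every subgroup $D\subset\Pi\times_{\Gamma_k}\Zhat$ such that $D\cap G$ is abelian, bicyclic or cyclic, respectively.

\begin{cor}\label{cor:sha}
We have
\[\Brnr(X)=\Sha^2_{\mathrm{ab},\mathrm{pcyc}}=\Sha^2_{\mathrm{bic},\mathrm{pcyc}}=\Sha^2_{\mathrm{bic},0}\cap\Sha^2_{\mathrm{cyc},\mathrm{pcyc}}=\Sha^2_{\mathrm{cyc},\mathrm{pcyc}}.\]
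\end{cor}

\begin{proof}
The last four groups visibly increase from left to right. Let $\alpha$ lie in the last one and let $(s,\tau)$ be tame. Map $1\in\Zhat$ to the image of $s$ in $\Gamma_k$. The subgroup $D=\{(\tau^as^b,b):a,b\in\Zhat\}$ meets $G$ in $\langle\tau\rangle$, so $\alpha$ vanishes on it. Lemma~\ref{lem:inflation} gives an equivariant lift $\langle\tau\rangle\to E$, whence $\delta_\alpha(s,\tau)=1$. Thus $\alpha$ is unramified.

Conversely, let $\alpha$ be unramified and let $D\subset\Pi\times_{\Gamma_k}\Zhat$ be such that $A=D\cap G$ is abelian. Let $s\in\Pi$ be the image of an element of $D$ that topologically generates $D/A\subset\Zhat$. Any two elements of $A$ form a tame pair, so the inverse image $E_A\subset E$ of $A$ is abelian by Theorem~\ref{thm:general}. By the same theorem, the image of the endomorphism $f:e\mapsto{}^se\cdot e^{-\chi(s)}$ of $E_A$ meets $\mmu$ trivially. As $\mmu$ is divisible, there is a retraction $r:E_A\to\mmu$ that kills $f(E_A)$, that is, such that $r({}^se)=r(e)^{\chi(s)}$. Its kernel maps isomorphically onto $A$. It is stable under $s$ and $A$, hence under $D$. By Lemma~\ref{lem:inflation}, the pullback of $\alpha$ to $D$ comes from $\rmH^2(D/A,\mmu)$, which is zero because $D/A\subset\Zhat$ has cohomological dimension at most~$1$.
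\end{proof}

\section{The criterion in terms of central extensions}

From now on $X=H/G$, where $G$ is a finite $k$-subgroup, identified with the $\Gamma_k$-group $G(\kbar)$. We take for $x$ the neutral coset, so that $\Pi=G\rtimes\Gamma_k$. In particular $\Gamma_k$ acts on the group $E$ of \S\ref{sec:extensions}.

\begin{prop}\label{prop:normalised}
The map $\alpha\mapsto E$ identifies $\Br^0(X)$ with the group of classes of central extensions of $\Gamma_k$-groups of $G$ by $\mmu$.
\end{prop}

\begin{proof}
By \eqref{eq:evaluation} with $h=1$, the class $\alpha$ is normalised if and only if $\widetilde\Pi$ splits over $\Gamma_k$, and then $\widetilde\Pi\simeq E\rtimes\Gamma_k$. Hence $E\mapsto E\rtimes\Gamma_k$ is an inverse of $\alpha\mapsto E$. Both maps respect Baer sums.
\end{proof}

\begin{thm}\label{thm:criterion}
A class $\alpha\in\Br^0(X)$ is unramified if and only if $E$ satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{intro:criterion}.
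\end{thm}

\begin{proof}
Let $s=(\gamma,\sigma)$. The pair $(s,\tau)$ is tame if and only if $\gamma\,{}^\sigma\tau\,\gamma^{-1}=\tau^{\chi(\sigma)}$, and then
\begin{equation}\label{eq:delta}
\delta_\alpha(s,\tau)=e_\gamma\,{}^\sigma e_\tau\,e_\gamma^{-1}\,e_\tau^{-\chi(\sigma)}
\end{equation}
for any lifts $e_\gamma,e_\tau\in E$ of $\gamma,\tau$. As $\mmu$ is divisible, $E$ splits over an abelian subgroup of $G$ if and only if the inverse image of that subgroup is abelian. Hence (i) says that commuting elements have commuting lifts, that is, that $\delta_\alpha=1$ on the tame pairs with $\sigma=1$. For the same reason, $E$ always splits over $\langle\tau\rangle$. Taking $e_\tau=\psi(\tau)$ in \eqref{eq:delta}, we see that (ii) says that $\delta_\alpha=1$ on the tame pairs with $\sigma\ne1$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\section{Computing the unramified Brauer group}

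Let $N$ be the order of $G$. Let $K/k$ be a finite Galois extension that splits $G$ and contains $\mmu_{N^2}$, and put $\Delta=\Gal(K/k)$. As in \cite{Lag25}, the pair $(k,G)$ is given to the algorithm through the finite groups $\Delta$ and $G$ and the actions of $\Delta$ on $G$ and on $\mmu_{N^2}$.

\begin{thm}\label{thm:algorithm}
There is an algorithm that computes from these data the group $\Brnr^0(X)$ and a central extension representing each of its elements.
\end{thm}

\subsection{Reduction to finite groups}

\begin{lem}\label{lem:finite}
If $\alpha\in\Brnr^0(X)$, then $E$ is the pushforward along $\mmu_N\subset\mmu$ of a central extension of $\Delta$-groups
\begin{equation}\label{eq:finite}
1\longrightarrow\mmu_N\longrightarrow E_0\longrightarrow G\longrightarrow1.
\end{equation}
\end{lem}

\begin{proof}
The class $\alpha$ vanishes on the subgroup $\Gamma_k\subset\Pi$ of index $N$. It is therefore killed by $N$, and comes from an extension $\widetilde\Pi_0\subset\widetilde\Pi$ of $\Pi$ by $\mmu_N$. The group $E_0=E\cap\widetilde\Pi_0$ is a $\Pi$-stable extension of $G$ by $\mmu_N$, of order $N^2$, and $E=\mmu E_0$. If $\sigma\in\Gamma_K$, then $\chi(\sigma)\equiv1\bmod N^2$ and $(\sigma,\tau)$ is tame for every $\tau\in G$. Theorem~\ref{thm:general} gives ${}^\sigma e=e^{\chi(\sigma)}=e$ for all $e\in E_0$. So $\Gamma_k$ acts on $E_0$ through $\Delta$.
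\end{proof}

\subsection{Proof of Theorem \ref{thm:algorithm}}
The algorithm has three steps.
\begin{enumerate}
\item List the central extensions of $\Delta$-groups \eqref{eq:finite}, by running through the group laws and the actions of $\Delta$ on the finite set $\mmu_N\times G$.
\item Discard $E_0$ if $e'\,{}^\sigma e\,e'^{-1}e^{-\chi(\sigma)}\in\mmu_N\setminus\{1\}$ for some $\sigma\in\Delta$ and $e,e'\in E_0$. This test only involves $\chi$ modulo $N^2$. By \eqref{eq:delta}, Theorem~\ref{thm:general} and Lemma~\ref{lem:finite}, the pushforwards of the remaining extensions represent exactly the elements of $\Brnr^0(X)$.
\item Compute the group law by Baer sums, and remove repetitions as follows. By Proposition~\ref{prop:normalised}, two extensions give the same Brauer class if and only if the pushforward $E=\mmu E_0$ of their Baer difference $E_0$ has a $\Gamma_k$-equivariant homomorphic section. If $\zeta\in\mmu$ and $e\in E_0$ satisfy $(\zeta e)^N=1$, then $\zeta^N=e^{-N}\in\mmu_N$. So every section takes its values in the finite $\Delta$-group $\mmu_{N^2}E_0$, and a finite search decides whether one exists.\qed
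\end{enumerate}

\medskip
We also recover \cite[Proposition~1.3]{Lag25}. Let $B_0(G)\subset\rmH^2(G,\mmu)$ be the Bogomolov multiplier, which consists of the classes vanishing on all bicyclic subgroups.

\begin{cor}
If $G$ is constant and $\mmu_{N^2}\subset k$, the natural map $\Brnr^0(X)\to B_0(G)$ is an isomorphism.
\end{cor}

\begin{proof}
We may take $\Delta=1$. The three steps above are then the same over $k$ as over $\kbar$, and $\Brnr^0(\overline X)=B_0(G)$ by Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
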